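\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\C}{\mathcal{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\grp}{\mathrm{grp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PFA}{\mathrm{PFA}}

\begin{document}

\title{Abelian $L$-groups and their powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in $\ZFC$ that an Abelian group $A$ admits a hereditarily
Lindel\"of nonseparable group topology if and only if
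$\w_1\le|A|\le\cc$. For all integers $1\le m\le n$ we construct an
$L$-group whose powers are hereditarily Lindel\"of exactly up to the
$m$-th and Lindel\"of exactly up to the $n$-th. Under $\PFA$ no other
behaviour is possible. We also construct a hereditarily Lindel\"of group
which contains an $L$-space and has Lindel\"of countable power, and we
answer two questions of Repov\v{s} and Zdomskyy.
\end{abstract}

\section{Introduction}

The subject of this paper goes back to the question of
Arhangel'ski\u\i\ \cite{Ar} whether the square of a Lindel\"of
topological group must be Lindel\"of. The $\ZFC$ results on this question
discussed below rest on Moore's construction \cite{Mo} of an
\emph{$L$-space}, that is, of a hereditarily Lindel\"of space which is
not separable. His space $\LL$ lies in the $\Sigma$-product
$\Sigma_{\w_1}$ of $\w_1$ circles.

Repov\v{s} and Zdomskyy \cite{RZ} proved that the semigroup generated by
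$\LL$ is an $L$-space. They also found a Lindel\"of, but not hereditarily
Lindel\"of, group containing $\LL$. They asked whether all finite powers
of that group are Lindel\"of, and whether $\LL$ embeds into a Lindel\"of
subgroup of $\Sigma_{\w_1}$. Later Peng \cite{Pe} obtained an $L$-space
with non-Lindel\"of square, and Peng and Wu solved Arhangel'ski\u\i's
problem with an \emph{$L$-group}, a topological group which is an
$L$-space.

\begin{theorem}\textup{(\cite{PW}).} \label{pw}
For every $n\ge1$ there is a topological group $G$ such that $G^n$ is an
$L$-space and $G^{n+1}$ is neither normal nor weakly paracompact.
\end{theorem}

In \cite{PW2} they constructed an $L$-vector space over $\mathbb R$ and an
$L$-field of characteristic $0$. As far as we know, the $L$-groups in the
literature that exist in $\ZFC$ are particular torsion-free groups.
Moreover, in Theorem~\ref{pw} the Lindel\"of property and its hereditary
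version are lost at the same power. This raises the following question.

\begin{question} \label{q}
Which Abelian groups admit an $L$-group topology? Which powers of an
$L$-group can be Lindel\"of, and which hereditarily Lindel\"of?
\end{question}

In Section~\ref{abelian} we show that cardinality is the only
restriction. Every Abelian group $A$ with $\w_1\le|A|\le\cc$, for example
the Boolean group of size $\w_1$, can serve as the group in
Theorem~\ref{pw}, and it can do so as a subgroup of $\Sigma_{\w_1}$
(Theorem~\ref{main}). Consequently every commutative semigroup with
cancellation of such a size is isomorphic to an $L$-subsemigroup of
$\Sigma_{\w_1}$.

In Section~\ref{powers} we construct, for all integers $1\le m\le n$, an
$L$-group $G$ such that $G^k$ is hereditarily Lindel\"of exactly for
$k\le m$ and Lindel\"of exactly for $k\le n$ (Theorem~\ref{mn}). One would
like to allow $n=\w$, but we show that $\PFA$ forbids this. The only
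obstacle is nonseparability of the whole group: in $\ZFC$ there is a group
$G$ containing an $L$-space such that $G^m$ is hereditarily Lindel\"of and
$G^\w$ is Lindel\"of.

In Section~\ref{moore} we return to the two questions from \cite{RZ}. The
countable power of the group constructed there is Lindel\"of, and $\LL$ is
homeomorphic to a subspace of a Lindel\"of subgroup of $\Sigma_{\w_1}$.

By a space we always mean a Tychonoff space.

\section{$L$-group topologies on Abelian groups} \label{abelian}

We begin with what we need from \cite{Mo}, which builds on
Todor\v{c}evi\'c's minimal walks. There are functions
$e_\beta:\beta\to\w$, $\beta<\w_1$, any two of which differ at only
finitely many points of their common domain. There are also finite sets
$L(\alpha,\beta)\subset\alpha$, $\alpha\le\beta<\w_1$, nonempty exactly
when $0<\alpha<\beta$, with two properties \cite[Facts 1 and 2]{Mo}.
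First, $L(\alpha,\beta)=L(\delta,\beta)\cup L(\alpha,\delta)$ whenever
$\alpha\le\delta\le\beta$ and $L(\delta,\beta)<L(\alpha,\delta)$. Second,
$\min L(\alpha,\delta)\to\delta$ as $\alpha\to\delta$, for limit $\delta$.

Let $u$ be a finite partial function from $\alpha$ to $\w$. Denote by
$N_\alpha(u)$ the number of pairs $\zeta<\zeta'$ of consecutive elements
of $\dom\, u$ with $e_\alpha(\zeta)\le u(\zeta)$ and
$e_\alpha(\zeta')>u(\zeta')$. Put
$u(\alpha,\beta)=e_\beta|L(\alpha,\beta)$. Moore's oscillation function is
$\osc(\alpha,\beta)=N_\alpha(u(\alpha,\beta))$. We write $uv$ for
$u\cup v$ when $\dom\, u<\dom\, v$. By the properties above, for every
limit $\delta\le\beta$,
\begin{equation} \label{concat}
u(\alpha,\beta)=u(\delta,\beta)\,u(\alpha,\delta)
\quad\mbox{for all sufficiently large }\alpha<\delta .
\end{equation}

The circle $\TT=\mathbb R/\ZZ$ is written additively. Fix rationally
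independent points $z_\alpha\in\TT$, $\alpha<\w_1$. Let $\ZZ_\alpha$ be
the group $\ZZ$ with the topology induced by the map $k\mapsto kz_\alpha$,
and let $Z=\prod_{\alpha<\w_1}\ZZ_\alpha$, which we regard as a subgroup
of $\TT^{\w_1}$. Integers are identified with constant elements of $Z$.
Define $w_\beta\in Z$ by $w_\beta(\alpha)=\osc(\alpha,\beta)+1$ for
$\alpha<\beta$ and $w_\beta(\alpha)=0$ otherwise. Then
$\LL=\{w_\beta:\beta<\w_1\}$.

\begin{theorem}\textup{(\cite[Theorem 4.3 and Proposition 7.13]{Mo}).}
\label{osc}

$(a)$ Let $\mathcal A\subset[\w_1]^k$ be an uncountable family of pairwise
disjoint sets, let $B\subset\w_1$ be uncountable, and let $N\in\w$. Then
there are $a\in\mathcal A$ and $\beta_i\in B$, $i<N$, such that
$a<\beta_i$ and $w_{\beta_i}|a=(w_{\beta_0}+i)|a$ for all $i<N$.

$(b)$ The set $\{w_\beta|\gamma:\beta<\w_1\}$ is countable for each
$\gamma<\w_1$.
\end{theorem}

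Our first result answers the first half of Question~\ref{q}. A space is
\emph{meta-Lindel\"of} if each of its open covers has a point-countable
open refinement. Every weakly paracompact space is meta-Lindel\"of.

\begin{theorem} \label{main}
The following conditions on an Abelian group $A$ are equivalent:

$(i)$ $A$ admits an $L$-group topology;

$(ii)$ $\w_1\le|A|\le\cc$;

$(iii)$ for every $n\ge1$, $A$ can be embedded as a subgroup of
$\Sigma_{\w_1}$ so that $A^n$ is an $L$-space and $A^{n+1}$ is neither
normal nor meta-Lindel\"of.
\end{theorem}

The proof needs some preparation. Unless stated otherwise, a
\emph{sequence} is indexed by an uncountable set $E\subset\w_1$, and a
\emph{subsequence} is its restriction to an uncountable subset of $E$.
\emph{Almost all} means all but countably many. A point is a
\emph{cluster point} of $(y^\xi)$ if each of its neighborhoods contains
$y^\xi$ for uncountably many $\xi$. Cluster points form a closed set and
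are preserved by continuous maps. A space of weight at most $\w_1$ is
Lindel\"of if and only if every sequence in it has a cluster point. A
space is hereditarily Lindel\"of if every sequence in it has a cluster
point among its terms. In a second countable space, almost all terms of a
sequence are cluster points.

Two sequences in a product are \emph{equivalent} if at each coordinate
they agree for almost all $\xi$. Equivalent sequences have the same
cluster points. We write $\beta_\xi\to\w_1$ if, for each $\gamma<\w_1$,
almost all $\beta_\xi$ exceed $\gamma$. A sequence in $Z$ is
\emph{oscillating} if it is equivalent to $(w_{\beta_\xi}+i)$ for some
$i\in\ZZ$ and $\beta_\xi\to\w_1$.

The next lemma is a version of Moore's result \cite{Mo} that the closure
of an uncountable subset of $\LL$ contains a canonical copy of
$\TT^{\w_1}$.

\begin{lemma} \label{cone}
Let $(t^\xi)_{\xi\in E}$ be oscillating and let $(r^\xi)_{\xi\in E}$ be a
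sequence in a second countable space $R$. Then there is $\nu<\w_1$ such
that for almost all $\xi$, every point $(r^\xi,t)\in R\times Z$ with
$t|\nu=t^\xi|\nu$ is a cluster point of $(r^\eta,t^\eta)_{\eta\in E}$.
\end{lemma}
\begin{proof}
We may assume that $t^\xi=w_{\beta_\xi}$ with $\beta_\xi\to\w_1$. A
\emph{box} is a nonempty basic open subset of $Z$, and its support is the
finite set of coordinates on which it depends. We claim that for every
uncountable $E'\subset E$ there is $\nu(E')<\w_1$ such that every box with
support above $\nu(E')$ contains $t^\xi$ for uncountably many $\xi\in E'$.

Otherwise we can recursively choose boxes $O_\eta$ with supports $a_\eta$
and ordinals $\beta^\eta\in\{\beta_\xi:\xi\in E'\}$, $\eta<\w_1$, such
that $a_\eta<\beta^\eta<a_{\eta'}$ for $\eta<\eta'$, and
$w_{\beta^{\eta'}}\notin O_\eta$ for $\eta\le\eta'$. By Kronecker's theorem
and the compactness of $\TT^{a_\eta}$, there is $N$ such that every
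$t\in Z$ satisfies $t+i\in O_\eta$ for some $i<N$. We may assume that $N$
and $|a_\eta|$ do not depend on $\eta$. Theorem~\ref{osc}$(a)$ then gives
$\eta\le\eta'$ with $w_{\beta^{\eta'}}\in O_\eta$. This contradiction
proves the claim.

Fix countable bases of $R$ and of each $\ZZ_\alpha$. For a basic open set
$O\subset R\times Z$ let $E_O=\{\xi:(r^\xi,t^\xi)\in O\}$. Choose a limit
$\nu$ such that $\nu(E_O)<\nu$ whenever $O$ has support below $\nu$ and
$E_O$ is uncountable. Discard the countably many $\xi$ that belong to a
countable $E_O$ with $O$ supported below $\nu$. Let $\xi$ be one of the
remaining indices and let $t|\nu=t^\xi|\nu$. A basic neighborhood of
$(r^\xi,t)$ has the form $O\cap(R\times O')$, where $O$ is supported below
$\nu$ and the box $O'$ is supported in $[\nu,\w_1)$. Since $\xi\in E_O$,
the set $E_O$ is uncountable, and the claim applies to $E_O$ and $O'$.
\end{proof}

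Let $\C_\gamma$ be the set of all $c\in Z$ for which there is a finite
$F\subset\gamma\times\w$ such that, for $\alpha\ge\gamma$, the value
$c(\alpha)$ depends only on the set
$\{(\zeta,i)\in F:e_\alpha(\zeta)>i\}$. The sets $\C_\gamma$ increase with
$\gamma$, and the members of $\C_\gamma$ have only countably many
restrictions to $[\gamma,\w_1)$. Put $\C=\bigcup_{\gamma<\w_1}\C_\gamma$.
The following lemma is a variant of \cite[Theorem~7]{PW}; see also
\cite[Lemma~3.2]{RZ}.

\begin{lemma} \label{pattern}
If $(t^\xi)_{\xi\in E}$ and $(s^\xi)_{\xi\in E}$ are oscillating, then some
subsequence of $(t^\xi-s^\xi)$ is equivalent to a constant sequence with
value in $\C$.
\end{lemma}
\begin{proof}
We may assume that $t^\xi=w_{\beta_\xi}$ and $s^\xi=w_{\beta'_\xi}$, where
$\beta_\xi,\beta'_\xi\to\w_1$. For each limit $\delta$ choose
$\xi(\delta)>\delta$ with
$\beta_{\xi(\delta)},\beta'_{\xi(\delta)}>\delta$. By (\ref{concat}) and
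the pressing down lemma, there are a stationary set $S$, an ordinal
$\gamma$, and finite functions $u,u'$ such that
$$u(\alpha,\beta_{\xi(\delta)})=u\,u(\alpha,\delta),\qquad
u(\alpha,\beta'_{\xi(\delta)})=u'\,u(\alpha,\delta)$$
for all $\delta\in S$ and $\gamma\le\alpha<\delta$. For each limit $\rho$
choose $\delta(\rho)\in S$ above $\rho$ and press down again. We get a
stationary set $S'$, a nonempty $v$, and $\gamma'\ge\gamma$ such that
$u(\alpha,\delta(\rho))=v\,u(\alpha,\rho)$ for all $\rho\in S'$ and
$\gamma'\le\alpha<\rho$. The functions $uv$ and $u'v$ end with the same
pair. Hence for such $\rho,\alpha$ and $\xi=\xi(\delta(\rho))$,
$$t^\xi(\alpha)-s^\xi(\alpha)=N_\alpha(uv)-N_\alpha(u'v).$$
As a function of $\alpha\ge\gamma'$, the right side has the form required
in the definition of $\C_{\gamma'}$. By Theorem~\ref{osc}$(b)$, we can pass
to uncountably many of these $\xi$ for which $(t^\xi-s^\xi)|\gamma'$ is the
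same.
\end{proof}

Fix a set $\Omega\subset\w_1$. It will be empty except in
Section~\ref{powers}. Call $t\in Z$ a \emph{label of height}
$\delta<\w_1$ if
\begin{itemize}
\item for each $\gamma<\delta$ there are $\beta\ge\gamma$ and $i\in\ZZ$
with $t|\gamma=(w_\beta+i)|\gamma$; and
\item $t$ agrees with a member of $\C_\delta$ on $\Omega\setminus\delta$
and vanishes on $\w_1\setminus(\Omega\cup\delta)$.
\end{itemize}
There are at most $\cc$ labels. A sequence of $l$-tuples
$(t^\xi_j)_{j<l}$ of labels is \emph{tidy} if there is $U\subset l$ such
that
\begin{itemize}
\item for each $j\notin U$, the labels $t^\xi_j$ have a common height
$\delta_j$ and agree on $[\delta_j,\w_1)$; and
\item for each $j\in U$, the sequence $(t^\xi_j)$ is oscillating and
$(t^\xi_j-t^\xi_{\min U})$ is equivalent to a constant $c_j\in\C$.
\end{itemize}

\begin{proposition} \label{tidy}
$(a)$ Every sequence of $l$-tuples of labels has a tidy subsequence. If the
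first $l-1$ entries are already tidy, their data $U,\delta_j,c_j$ can be
kept.

$(b)$ Let $p^\xi=(r^\xi_j,t^\xi_j)_{j<l}\in(2^\w\times Z)^l$, where
$(t^\xi_j)_{j<l}$ is tidy. For every sufficiently large $\nu<\w_1$, almost
all $\xi$ have the following property. For each $t\in Z$, if $t^\xi_j$ is
replaced by $t+c_j$ on $[\nu,\w_1)$ for all $j\in U$, then $p^\xi$ turns
into a cluster point of $(p^\eta)$.
\end{proposition}
\begin{proof}
$(a)$ We treat the entries one at a time. Suppose that uncountably many
$t^\xi_j$ have a common height $\delta_j$. Then uncountably many of these
agree on $[\delta_j,\w_1)$. Otherwise pass to a subsequence with strictly
increasing heights, and then to its successor terms. This yields ordinals
$\gamma_\xi\to\w_1$ with $\gamma_\xi$ below the height of $t^\xi_j$. On a
further subsequence,
$t^\xi_j|\gamma_\xi=(w_{\beta_\xi}+i)|\gamma_\xi$ for a fixed $i$ and some
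$\beta_\xi\ge\gamma_\xi$. Thus $(t^\xi_j)$ is oscillating, and
Lemma~\ref{pattern} provides $c_j$.

$(b)$ The tuples $((r^\xi_j)_{j<l},(t^\xi_j)_{j\notin U})$ lie in a second
countable space $R$. This settles the case $U=\emptyset$. Otherwise apply
Lemma~\ref{cone} to these tuples and $(t^\xi_{\min U})$; its conclusion
persists when $\nu$ is increased. Now use the continuous map
$(r,s)\mapsto(r,(s+c_j)_{j\in U})$ on $R\times Z$. The image sequence is
equivalent to $(p^\xi)$, and for almost all $\xi$ we have
$t^\xi_j|\nu=(t^\xi_{\min U}+c_j)|\nu$ for all $j\in U$.
\end{proof}

We borrow two ideas from Peng and Wu \cite{PW,PW2}: to compose $\osc$ with
a suitably irregular function, and to give each generator its own real
parameter. We construct our irregular functions by filling in holes, as
one does for Toeplitz sequences.

\begin{lemma} \label{free}
Let $\alpha<\w_1$ and $m\ge1$, let $\Lambda$ be a countable set, and let
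$\lambda_0\in\Lambda$. There is a locally constant
$h:\ZZ_\alpha\to\Lambda$ with the following properties.

$(F1)$ $\lambda_0\in\{h(k),h(k+1),\ldots,h(k+m)\}$ for every $k$.

$(F2)$ Let $J\subset I\subset\ZZ$ be finite with $|J|\le m$, let
$\Lambda_0\subset\Lambda$ be finite and nonempty, and let $\e>0$. Then
there are integers $k_v$, $v\in\Lambda_0^J$, such that $h(k_v+c)=v(c)$ for
$c\in J$, the value $h(k_v+c)$ does not depend on $v$ for
$c\in I\setminus J$, and all $k_vz_\alpha$ lie in one arc of length $\e$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ consist of the preimages under $k\mapsto kz_\alpha$ of
finite unions of arcs with endpoints outside $\ZZ z_\alpha$. This is a
translation invariant algebra of clopen sets and a base of $\ZZ_\alpha$.
Arc length gives a translation invariant, finitely additive probability
measure $\mu$ on $\mathcal R$. Each nonempty member of $\mathcal R$ has
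bounded gaps and can be split into any finite number of nonempty members.
An \emph{approximation} is a partial function $p$ from $\ZZ$ to $\Lambda$
with finite range, with fibers in $\mathcal R$, and with
$\mu(\dom\, p)<1/m$. We obtain $h$ as the union of an increasing
$\w$-chain of approximations.

To start, take a nonempty $V\in\mathcal R$ with $\mu(V)<1/m-1/(m+1)$. Let
$B$ be the set of all $k$ such that $m+1$ divides
$k-\max\{i\in V:i\le k\}$. Since $V$ has bounded gaps, $B\in\mathcal R$.
The set $B$ meets every block of $m+1$ consecutive integers. Distinct
points of $B\setminus V$ differ by at least $m+1$, so
$\mu(B)\le\mu(V)+1/(m+1)<1/m$. The first approximation is the constant
$\lambda_0$ on $B$. This secures $(F1)$.

An approximation can be extended to any given integer by adding a small
neighborhood of it. Only countably many instances of $(F2)$ need to be
considered, so it remains to extend a given approximation $p$ to satisfy
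one of them. Since $|J|\,\mu(\dom\, p)<1$, there is $k$ such that $k+J$
misses $\dom\, p$. Choose $W\in\mathcal R$ containing $k$ so small that
\begin{itemize}
\item the sets $W+c$, $c\in I$, are pairwise disjoint, and each of them
either lies in a fiber of $p$ or misses $\dom\, p$; and
\item $Wz_\alpha$ lies in an arc of length $\e$, and
$\mu(\dom\, p)+|I|\,\mu(W)<1/m$.
\end{itemize}
Split $W$ into nonempty sets $W_v\in\mathcal R$, $v\in\Lambda_0^J$. For
$c\in J$ assign the value $v(c)$ on $W_v+c$. For $c\in I\setminus J$ assign
$\lambda_0$ on $W+c$, unless $p$ is already defined there. Any points
$k_v\in W_v$ are then as required.
\end{proof}

We can now describe our groups. Let $C$ be a nontrivial subgroup of
$\mathbb Q$ or of some $\ZZ(p^\infty)$, and fix
$d_*\in C\setminus\{0\}$. Let $\Gamma$ be a countable dense subgroup of the
compact metrizable character group $\hat C$. It separates the points of
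$C$, so we can fix $\chi_*\in\Gamma$ with $\chi_*(d_*)\ne0$. Let $\Lambda$
be the countable set of locally constant maps $2^\w\to\Gamma$, and let
$\lambda_0$ be the constant map $\chi_*$.

Suppose that integers $m_\alpha\ge1$, $\alpha<\w_1$, are given. Take
$h_\alpha:\ZZ_\alpha\to\Lambda$ from Lemma~\ref{free} with $m=m_\alpha$. It
is onto by $(F2)$, so after translating its argument we may assume that
$h_\alpha(0)=0$. For $r\in2^\w$, $t\in Z$, and $d\in C$ define
$[r,t,d]\in\TT^{\Lambda\sqcup\w_1}$ by
$$[r,t,d](\lambda)=\lambda(r)(d),\qquad
[r,t,d](\alpha)=h_\alpha(t(\alpha))(r)(d).$$
This expression is additive in $d$ and continuous in $(r,t)$. For
$d\in C^k$, both $[r,t,d]$ and $\chi(d)$ are understood entrywise.

Finally, suppose that $P\subset2^\w$ and that each $r\in P$ has been
assigned a label $t_r$. Write $C^{(P)}$ for the direct sum of copies of $C$
indexed by $P$, and put
$$G=\Big\{\sum_{r\in P}[r,t_r,g(r)]:g\in C^{(P)}\Big\}.$$
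The coordinates in $\Lambda$ do not depend on the labels, and they
determine $g$ as an element of $C^{(2^\w)}$. In particular, $G$ is
algebraically isomorphic to $C^{(P)}$.

\begin{lemma} \label{dense}
Let $k\le m_\alpha$ and let $U$ be finite. For $j\in U$ let $d_j\in C^k$
and $c_j\in\ZZ$, and let $r_j\in2^\w$ be pairwise distinct. Then the set
$$\Big\{\sum_{j\in U}h_\alpha(i+c_j)(r_j)(d_j):i\in\ZZ\Big\}$$
is dense in the compact group
$H=\{\sum_{j\in U}\chi_j(d_j):\chi_j\in\hat C\}\subset\TT^k$.
\end{lemma}
\begin{proof}
Let $B$ be the image of the homomorphism $\pi:\ZZ^k\to C^U$ given by
$\pi(v)=(v\cdot d_j)_{j\in U}$. There is $J\subset U$ with $|J|\le k$ such
that the projection $B\to C^J$ is injective. If $C\subset\mathbb Q$, this
holds because $B$ spans a space of dimension at most $k$. If
$C\subset\ZZ(p^\infty)$, apply the same argument to the
$\mathbb F_p$-space $\{b\in B:pb=0\}$. It has dimension at most $k$ and
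meets every nontrivial subgroup of $B$ nontrivially.

As a character of $\ZZ^k$, the point $\sum_j\chi_j(d_j)$ is
$(\chi_j)_{j\in U}\circ\pi$. Every character of $B$ is induced by a
character of $C^J$. Hence every element of $H$ has the form
$\sum_{j\in J}\chi_j(d_j)$.

Put $J^*=\{c_j:j\in J\}$ and $J'=\{j\in U:c_j\in J^*\}\supset J$. Given
$\e>0$, choose a finite $\Gamma_0\subset\Gamma$ containing $0$ such that
the sums $\sum_{j\in J'}\chi_j(d_j)$ with $\chi_j\in\Gamma_0$ are
$\e$-dense in $H$. Choose a finite $\Lambda_0\subset\Lambda$ containing an
extension of every map $\{r_j:j\in U\}\to\Gamma_0$. Apply $(F2)$ to
$J^*\subset\{c_j:j\in U\}$ and $\Lambda_0$. As $i$ runs through the
integers $k_v$, the terms with $j\notin J'$ stay fixed, while
$(h_\alpha(i+c_j)(r_j))_{j\in J'}$ takes every value in $\Gamma_0^{J'}$.
So our set contains a translate of an $\e$-dense subset of $H$ by an
element of $H$.
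\end{proof}

\begin{proposition} \label{hl}
If $m\le m_\alpha$ for all $\alpha$, then $G^m$ is hereditarily
Lindel\"of.
\end{proposition}
\begin{proof}
Let $(y^\xi)$ be a sequence in $G^m$. Passing to a subsequence, we may
write $y^\xi=\sum_{j<l}[r^\xi_j,t^\xi_j,d_j]$, where $l$ and $d_j\in C^m$
are fixed, the points $r^\xi_j$, $j<l$, are distinct, and the sequence of
their labels is tidy. Fix $\nu$ and $\xi$ as in
Proposition~\ref{tidy}$(b)$. Each $t\in Z$ yields a cluster point $y[t]$ of
our sequence in the ambient product of circles. It differs from $y^\xi$
only at the coordinates $\alpha\ge\nu$, where the contribution of the
indices in $U$ is replaced by
$$\sum_{j\in U}h_\alpha(t(\alpha)+c_j(\alpha))(r^\xi_j)(d_j).$$
The original contribution belongs to the group $H$ of Lemma~\ref{dense},
and the integers $t(\alpha)$ can be chosen independently. Hence $y^\xi$ is
in the closure of $\{y[t]:t\in Z\}$, and so it is a cluster point.
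\end{proof}

The following elements will show that higher powers behave differently.
For $\beta<\w_1$ and $j\in\w$, let $t_{\beta,j}$ be equal to $w_\beta+j$ on
$\beta$ and to $0$ elsewhere. It is a label of height $\beta$. If
$r_{\beta,j}\in P$ carries this label, put
$g_{\beta,j}=[r_{\beta,j},t_{\beta,j},d_*]\in G$. By $(F1)$ and
$h_\alpha(0)=0$,
\begin{equation} \label{witness}
\begin{array}{ll}
g_{\beta,j}(\alpha)=0\mbox{ for all }j, & \mbox{if }\beta\le\alpha;\\
g_{\beta,j}(\alpha)=\chi_*(d_*)\ne0\mbox{ for some }j\le m_\alpha,
& \mbox{if }\beta>\alpha.
\end{array}
\end{equation}

\noindent\textit{Proof of Theorem~\ref{main}.} \ Clearly $(iii)$ implies
$(i)$. An $L$-space is uncountable, and a hereditarily Lindel\"of space has
size at most $\cc$ by de Groot's theorem, so $(i)$ implies $(ii)$.

Assume $(ii)$ and fix $n$. The divisible hull $D$ of $A$ has size $|A|$. It
is a direct sum of copies of $\mathbb Q$ and of the groups
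$\ZZ(p^\infty)$, and $A$ meets each summand nontrivially \cite{Fu}. One of
these groups, say $C$, occurs uncountably often. Thus
$D=C^{(\w_1)}\oplus D'$, and we may assume that $A$ contains the copy of a
fixed nonzero $d_*\in C$ in each of the $\w_1$ summands. Since $\TT^\w$ is
the direct sum of $\cc$ copies of $\mathbb Q$ and $\cc$ copies of each
$\ZZ(p^\infty)$, we may regard $D'$ as a subgroup of $\TT^\w$.

In the rest of the proof $\beta$ ranges over nonzero countable limit
ordinals. Choose distinct $r_\beta\in2^\w$ such that $r_\beta(0)=0$ exactly
when $\beta$ has the form $\gamma+\w$. Let $f_0,\ldots,f_n:2^\w\to2^\w$ be
continuous injections with disjoint ranges. Let $P$ consist of the points
$r_{\beta,j}=f_j(r_\beta)$, $j\le n$, with the labels $t_{\beta,j}$. Form
$G$ with $\Omega=\emptyset$ and all $m_\alpha=n$. This identifies $D$ with
a subgroup $G\times D'$ of $\Sigma_{\w_1}$ in such a way that all
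$g_{\beta,j}$ belong to $A$.

The product of a hereditarily Lindel\"of space and a second countable space
is hereditarily Lindel\"of. So $A^n$ is hereditarily Lindel\"of by
Proposition~\ref{hl}. A countable subset of $A$ vanishes at some coordinate
$\alpha<\w_1$, whereas $A$ does not, by (\ref{witness}). Thus $A^n$ is an
$L$-space.

Put $x_\beta=(g_{\beta,j})_{j\le n}$. Let $Y$ be the set of all $x_\beta$,
and let $Y'=\{x_\beta:r_\beta(0)=0\}$. Consider the continuous map
$\varphi:2^\w\to(\TT^\Lambda)^{n+1}$ whose $j$-th entry is
$r\mapsto(\lambda(f_j(r))(d_*))_{\lambda\in\Lambda}$. The sets $Y$ and $Y'$
are the preimages in $G^{n+1}$ of the compact sets $\varphi(2^\w)$ and
$\varphi(\{r:r(0)=0\})$ under the projection to the coordinates in
$\Lambda$. Hence they are closed in $A^{n+1}$. By (\ref{witness}), each
countable set $Y_\alpha=\{x_\beta:\beta\le\alpha\}$ is clopen in $Y$. In
particular, $Y'$ is discrete.

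Let $\mathcal V$ be an open refinement of the cover
$\{Y_\alpha:\alpha<\w_1\}$ of $Y$. For each $\beta$ choose
$V_\beta\in\mathcal V$ and basic open sets $O_\beta,O'_\beta$, given by
rational arcs, with $x_\beta\in Y\cap O_\beta\cap O'_\beta\subset V_\beta$.
Here $O_\beta$ depends on coordinates in $\Lambda\sqcup\beta$, and
$O'_\beta$ on coordinates in $[\beta,\w_1)$. By pressing down, $O_\beta$ is
constant on a stationary set $S$. For $\beta\in S$, both $x_{\min S}$ and
$x_\beta$ vanish on $[\beta,\w_1)$, so $x_{\min S}\in V_\beta$. The sets
$V_\beta$, $\beta\in S$, are countable, so uncountably many of them are
distinct. Therefore neither $Y$ nor $A^{n+1}$ is meta-Lindel\"of.

For nonnormality we use a familiar factorization argument, cf.\ \cite{Ba}.
Let $\tau_\gamma$ be the second countable topology on $A^{n+1}$ generated
by all coordinates except those in $[\gamma,\w_1)$. By a theorem of
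Tkachenko \cite[Section~8.1]{AT}, every continuous real function on a
precompact group factors continuously through a continuous homomorphism
onto a second countable group. Hence every continuous real function on
$A^{n+1}$ is $\tau_\gamma$-continuous for some $\gamma<\w_1$. Recursively
choose pairwise disjoint countable sets $B_\gamma\subset Y'$ and points
$y_\gamma\in B_\gamma$ such that $y_\gamma$ is in the
$\tau_\gamma$-closure of $B_\gamma\setminus\{y_\gamma\}$. Then
$\{y_\gamma:\gamma<\w_1\}$ and its complement in $Y'$ are disjoint closed
subsets of $A^{n+1}$ which no continuous function separates.
\hfill $\Box$

\begin{corollary}
Every commutative semigroup $S$ with cancellation such that
$\w_1\le|S|\le\cc$ is isomorphic to a subsemigroup of $\Sigma_{\w_1}$ which
is an $L$-space.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} to the group of differences $A=S-S$. If $S$ were
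separable, then $A$ would be separable too.
\end{proof}

\section{Groups with prescribed Lindel\"of powers} \label{powers}

Proposition~\ref{hl} holds for every assignment of labels. In this section
we use that freedom to put cluster points into higher powers of $G$. The
assignment is chosen by a diagonalization of Bernstein type, as in
Przymusi\'nski's examples \cite{Pr}. The result applies, for instance, to
the additive group of the reals and to the Boolean and free Abelian groups
of size $\cc$.

\begin{theorem} \label{mn}
Let $C$ be a nontrivial subgroup of $\mathbb Q$ or of some
$\ZZ(p^\infty)$, and let $1\le m\le n\le\w$ with $m$ finite. There is a
precompact group $G$, algebraically isomorphic to $C^{(\cc)}$, such that

$(i)$ $G^m$ is hereditarily Lindel\"of and $G^{m+1}$ is not;

$(ii)$ $G^n$ is Lindel\"of;

$(iii)$ $G$ contains an $L$-space; and

$(iv)$ if $n<\w$, then $G$ is an $L$-group and $G^{n+1}$ is not
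Lindel\"of.
\end{theorem}

If $n=\w$, let $\Omega=\w_1$. Otherwise choose $\Omega$ so that both
$\Omega$ and $\w_1\setminus\Omega$ are uncountable. Put $m_\alpha=m$ for
$\alpha\in\Omega$ and $m_\alpha=n$ for $\alpha\notin\Omega$. We take
$P=2^\w$, so $G$ is determined by a \emph{labelling}, that is, by a map
from $2^\w$ to the set of labels. A \emph{task} is a family
$(q_x)_{x\in2^\w}$ of countable partial labellings with pairwise disjoint
domains.

\begin{lemma} \label{tasks}
There is a set $\mathcal T$ of at most $\cc$ tasks such that $G^n$ is
Lindel\"of whenever the labelling extends some member of each task in
$\mathcal T$.
\end{lemma}
\begin{proof}
Consider an arbitrary labelling and an arbitrary sequence
$(y^\xi)_{\xi<\w_1}$ in the corresponding group $G^n$. We shall associate
a task with them. Write the entries of $y^\xi$ as
$$y^\xi_s=\sum_{j<\w}[r^\xi_j,t^\xi_j,d^\xi_s(j)],\qquad s<n,$$
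where the points $r^\xi_j$, $j<\w$, are distinct, $t^\xi_j$ is the label of
$r^\xi_j$, and $d^\xi_s\in C^{(\w)}$. For each nonzero limit $\delta$ fix
ordinals $\delta[k]<\delta$, $k<\w$, increasing to $\delta$. For other
$\delta$ put $\delta[k]=\delta$. By Theorem~\ref{osc}$(b)$, the labels of
height $\delta$ have only countably many restrictions to $\delta[k]$.

We construct uncountable sets $E_\sigma$, $\sigma\in2^{<\w}$, and countable
ordinals $\nu_1<\nu_2<\cdots$. Let $E_\emptyset=\w_1$. For $\sigma$ of
length $k\ge1$, obtain $E_\sigma$ by shrinking $E_{\sigma|(k-1)}$ in three
steps.
\begin{enumerate}
\item Make $d^\xi_s$ constant for each $s<\min\{k,n\}$. For each $j<k$ make
the map $\xi\mapsto r^\xi_j$ constant or injective, and call $j$
\emph{moving} in the second case. Make $(t^\xi_j)_{j<k}$ tidy, keeping the
earlier data. An index which is not moving has a constant label, and we
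leave it outside $U$.
\item Choose $\nu_k$, common to all $\sigma\in2^k$, so large that
Proposition~\ref{tidy}$(b)$ applies to the sequences from step 1 and that
all their $c_j$ belong to $\C_{\nu_k}$. Discard the exceptional $\xi$. Then
make $t^\xi_j|\nu_k$ constant for $j\in U$, which is possible by
Theorem~\ref{osc}$(b)$. Make $t^\xi_j|\delta_j[k]$ constant for the other
$j<k$.
\item For each moving $j<k$ confine the points $r^\xi_j$ to a clopen set
$W_{\sigma,j}$ of diameter at most $2^{-k}$, so that the sets
$W_{\sigma,j}$ for distinct pairs $(\sigma,j)$ with $\sigma\in2^k$ are
disjoint. To do this, pick for each $\sigma$ a term $(r^\xi_j)_{j<k}$ which
is a cluster point of the corresponding sequence. By injectivity the moving
entries of all the chosen terms can be taken pairwise distinct. Use small
neighborhoods of these entries.
\end{enumerate}

Put $\nu=\sup_k\nu_k$. Fix $x\in2^\w$ and choose $\xi_k\in E_{x|k}$ for
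each $k$. Along $x$ we get a set $U\subset\w$ and data $c_j$, $\delta_j$,
$d_s$. As $k\to\infty$, the points $r^{\xi_k}_j$ converge to some $r^x_j$.
For $j\notin U$, the labels $t^{\xi_k}_j$ stabilize at each coordinate to a
label $t^x_j$ of height $\delta_j$. For $j\in U$, they stabilize at each
coordinate below $\nu$. In this case let $t^x_j$ be their limit on $\nu$,
let it equal $c_j$ on $\Omega\setminus\nu$, and let it vanish elsewhere.
For $k>j$, all terms of an oscillating sequence agree with $t^x_j$ on
$\nu_k$. Hence $t^x_j$ is a label of height $\nu$. Define
$$y^x=\Big(\sum_{j<\w}[r^x_j,t^x_j,d_s(j)]\Big)_{s<n}.$$

We claim that $y^x$ is a cluster point of $(y^\xi)$. The restriction of
$t^x_j-c_j$ to $\nu$ is the same for all $j\in U$. Let $t\in Z$ extend this
restriction, and let $y[t]$ be obtained from $y^x$ by replacing $t^x_j$
with $t+c_j$ for all $j\in U$. Consider finitely many entries $s<n$. Let
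$k$ exceed all these $s$ and the supports of their $d_s$. For
$j\in U\cap k$ we have $(t+c_j)|\nu_k=t^{\xi_k}_j|\nu_k$. So by step 2, if
we replace $t^{\xi_k}_j$ with $t+c_j$ for all $j\in U\cap k$, then the
chosen entries of $y^{\xi_k}$ turn into a cluster point of the
corresponding projection of $(y^\xi)$. As $k\to\infty$, these cluster
points converge to the projection of $y[t]$. Hence $y[t]$ is a cluster
point of $(y^\xi)$.

Now take $t=0$ on $\Omega\setminus\nu$. Then $y[t]$ and $y^x$ can differ
only at coordinates $\alpha\in\w_1\setminus(\Omega\cup\nu)$. If there are
such $\alpha$, then $n=m_\alpha$ is finite and only finitely many $j$
matter. At such a coordinate the indices in $U$ contribute $0$ to $y^x$.
The points $r^x_j$, $j\in U$, are distinct by step 3. By Lemma~\ref{dense},
a suitable $t(\alpha)$ makes the contribution of $U$ to $y[t]$ as close to
$0$ as we wish. Thus $y^x$ is in the closure of the points $y[t]$, and the
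claim follows.

Let $q_x=\{(r^x_j,t^x_j):j\mbox{ is moving along }x\}$. By step 3,
$(q_x)_{x\in2^\w}$ is a task. If $j$ is not moving, then $t^x_j$ is already
the label of $r^x_j$. So if the labelling extends $q_x$, then $y^x\in G^n$.

The task is determined by countably many objects. These are the ordinals
$\nu_k$ and, for each $\sigma$, the moving indices, the data
$U,c_j,\delta_j,W_{\sigma,j}$, and the restrictions fixed in step 2. Each
object ranges over a set of size at most $\cc$. Hence at most $\cc$ tasks
arise from all labellings and all sequences together. Let $\mathcal T$ be
the set of these tasks. If a labelling extends a member of each of them,
then every sequence in $G^n$ has a cluster point in $G^n$. Since $G^n$ has
weight at most $\w_1$, it is Lindel\"of.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{mn}.} \ For each label $t$ add the
task $(\{(x,t)\})_{x\in2^\w}$ to $\mathcal T$. Treat all tasks in a
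recursion of length $\cc$. At each stage fewer than $\cc$ points have been
labelled, so the current task has a member $q_x$ whose domain contains no
labelled point. Add this $q_x$ to the labelling. At the end label the
remaining points arbitrarily. The resulting $G$ satisfies $(ii)$ by
Lemma~\ref{tasks}, and $G^m$ is hereditarily Lindel\"of by
Proposition~\ref{hl}.

Every label is used, so $G$ contains elements $g_{\beta,j}$ satisfying
(\ref{witness}). They form a nonseparable subspace, because countably many
of them vanish at a common coordinate $\alpha$ while the whole set does
not. This proves $(iii)$. The coordinates in $\Omega$ show that the set
$\{(g_{\beta,j})_{j\le m}:\beta<\w_1\}$ is uncountable and locally
countable. This completes the proof of $(i)$.

Let $n<\w$. Each element of $G$ vanishes at almost all
$\alpha\notin\Omega$, so $G$ is not separable by (\ref{witness}). A cluster
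point of the sequence $((g_{\beta,j})_{j\le n})_{\beta<\w_1}$ is nonzero at
every $\alpha\notin\Omega$, and so it does not belong to $G^{n+1}$. This
proves $(iv)$. \hfill $\Box$
\medskip

The restrictions in Theorem~\ref{mn} cannot be removed in $\ZFC$. The
number $m$ has to be finite, because under $\MA_{\w_1}$ a space whose
finite powers are all hereditarily Lindel\"of is hereditarily separable
\cite{Ku}. For $m<n$ the group has to have size $\cc$. Indeed, a
hereditarily Lindel\"of group $G$ has a $G_\delta$-diagonal, and hence a
weaker separable metrizable topology. If $\MA$ holds and $|G|<\cc$, then
every subset of a finite power $G^k$ is an $F_\sigma$-set. So $G^k$ is
hereditarily Lindel\"of as soon as it is Lindel\"of.

Finally, for $n=\w$ we cannot make $G$ nonseparable. For spaces of
countable tightness this follows from $\MA_{\w_1}$, see
\cite[Theorem~7.10]{To} and \cite[Theorem~1.1]{RZ}. The general statement
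below is an application of Todor\v{c}evi\'c's method of side conditions
\cite{To}, and it may be known to specialists.

\begin{proposition}
$(\PFA)$ If $X$ has no uncountable discrete subspace and all finite powers
of $X$ are Lindel\"of, then $X$ is separable.
\end{proposition}
\begin{proof}
Suppose that $X$ is not separable. Since $X$ is Lindel\"of, some $z\in X$
has no neighborhood contained in the closure of a countable set. Fix a
large regular $\theta$. Consider triples $(N,x,V)$, where
$N\prec H(\theta)$ is countable, $X,z\in N$, $V$ is an open neighborhood of
$x$, and $\overline V\cap N=\emptyset$. Let $\mathbb P$, ordered by reverse
inclusion, consist of the finite sets of triples in which any two distinct
members can be listed as $(N,x,V)$, $(N',x',V')$ with $(N,x,V)\in N'$ and
$x'\notin V$. Note that then $x\notin V'$ as well.

If $p\in\mathbb P$ belongs to such a model $N$, then a triple $(N,x,V)$ can
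be added to $p$. Indeed, some neighborhood of $z$ misses all open sets
occurring in $p$, and it is not contained in $\overline{X\cap N}$. So for
each $\alpha<\w_1$ the conditions with a model containing $\alpha$ form a
dense set. A filter meeting all these sets gives an uncountable discrete
subspace of $X$. It remains to show that $\mathbb P$ is proper.

Let $M$ be a countable elementary submodel of a much larger $H(\chi)$
containing all these objects, and let $p\in\mathbb P\cap M$. Add to $p$ a
triple with the model $M\cap H(\theta)$. Let $q$ extend the resulting
condition and belong to a dense open set $D\in M$. Put $q_0=q\cap M$ and
$k=|q\setminus q_0|$. For $r\in D$ with $r\supset q_0$ let
$$O_r=\Big(X\setminus\bigcup\{\overline V:(N,x,V)\in r\setminus q_0\}\Big)^k.$$
All models in $q\setminus q_0$ include $M\cap H(\theta)$, so
$O_q\supset X^k\cap M$. By elementarity the open sets $O_r$ cover $X^k$.
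Since $X^k$ is Lindel\"of, those with $r\in M$ already cover it. Choose
$r\in D\cap M$ such that $O_r$ contains the tuple of points occurring in
$q\setminus q_0$. Then $r\cup q\in\mathbb P$, as required.
\end{proof}

\section{Lindel\"of groups containing Moore's space} \label{moore}

Fix an uncountable $X\subset\w_1$. Let
$Z_X=\prod_{\alpha\in X}\ZZ_\alpha$ and $\LL_X=\{w_\beta|X:\beta\in X\}$.
The space $\LL_X$ is hereditarily Lindel\"of \cite[Theorem~7.11]{Mo}. Let
$\grp(\LL_X)$ be the subgroup of $Z_X$ that it generates. Let $K$ be the
union of the compact sets $K_N=\{-N,\ldots,N\}^X$, $N\in\w$. The
Lindel\"of group of \cite[Example~3.1]{RZ} is $G_X=\grp(\LL_X)+K$.

\begin{theorem} \label{rz}
$(a)$ The countable power of $G_X$ is Lindel\"of.

$(b)$ $\LL_X$ is homeomorphic to a subspace of a Lindel\"of subgroup of
$\Sigma_{\w_1}$.
\end{theorem}

Part $(a)$ answers the question on powers from \cite{RZ}. Part $(b)$
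answers the second part of \cite[Question~1.2]{RZ} when ``embedded'' is
understood topologically. If it is understood as inclusion, the answer to
both parts of that question is negative, as follows at once from the work
of Peng and Wu. By \cite[Theorem~9]{PW} there are an integer $p>0$, an
uncountable $A\subset X$, and uncountably many disjoint pairs
$\beta<\beta'$ in $X$ with $\osc(\alpha,\beta')=\osc(\alpha,\beta)+p$ for
all $\alpha\in A\cap\beta$. Every cluster point of the differences
$(w_{\beta'}-w_\beta)|X$ in $\TT^X$ is then nonzero throughout $A$, so it
lies outside the $\Sigma$-product.

For $(b)$ we therefore change the embedding in each coordinate.

\begin{lemma} \label{embed}
For each $\alpha$ there is a topological embedding
$g_\alpha:\ZZ_\alpha\to\TT^2$ with $g_\alpha(0)=0$ such that, for any
finitely many integers $n_j,c_j$, the closure of
$\{\sum_jn_jg_\alpha(k+c_j):k\in\ZZ\}$ contains $0$.
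\end{lemma}
\begin{proof}
We first construct a countable $\Lambda\subset\TT^2$ with two properties.
The second coordinates of its points are distinct and form a discrete
subspace of $\TT$. For all nonzero integers $n,n'$, the set
$n\Lambda+n'\Lambda$ is dense in $\TT^2$.

Enumerate all triples $(n,n',V_1\times V_2)$, where $n,n'\ne0$ and
$V_1,V_2$ are rational open arcs. At each step we add two points
$(a,b),(a',b')$ with $na+n'a'\in V_1$ and $nb+n'b'\in V_2$. We surround $b$
and $b'$ by closed arcs disjoint from each other and from all earlier ones,
keeping the total length below $1/2$. To find $b,b'$, fix $v$ with
$n'v\in V_2$. The maps $u\mapsto n'u$ and $u\mapsto v-nu$ preserve measure.
So for some $u$ both $b=n'u$ and $b'=v-nu$ avoid the earlier arcs, and a
small perturbation makes them distinct.

Take $h:\ZZ_\alpha\to\Lambda$ from Lemma~\ref{free} with $m=2$, and put
$$g_\alpha(k)=(kz_\alpha,0)+h(k)-h(0).$$
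This map is continuous. If $g_\alpha(k_i)\to g_\alpha(k)$ as $i\to\infty$,
then the second coordinates show that eventually $h(k_i)=h(k)$. The first
coordinates then show that $k_i\to k$. So $g_\alpha$ is an embedding.

For the last assertion we may assume that the $c_j$ are distinct and the
$n_j$ are nonzero. If there is at most one term, use $g_\alpha(0)=0$.
Otherwise, given $\e>0$, choose a finite $\Lambda_0\subset\Lambda$ such
that $n_0\Lambda_0+n_1\Lambda_0$ is $\e$-dense. Apply $(F2)$ with
$J=\{c_0,c_1\}$ and with $I$ the set of all $c_j$. Up to an error of at
most $\e\sum_j|n_j|$, the sum at $k_v$ equals $n_0v(c_0)+n_1v(c_1)$ plus a
constant. So one of these sums is within $\e(1+\sum_j|n_j|)$ of $0$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{rz}.} \ $(a)$ For $\beta<\beta'$ the
difference $w_{\beta'}-w_\beta$ is bounded on $\beta$
\cite[Lemma~3.2]{RZ}. Indeed, by (\ref{concat}) it is bounded on a final
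segment of every limit $\delta\le\beta$, and we can use induction on
$\delta$.

Let $\mathcal U$ be a cover of $G_X^\w$ by basic open subsets of $Z_X^\w$.
Take a countable elementary submodel $M$ of a large $H(\theta)$ containing
$X$, $\mathcal U$, $(z_\alpha)$, and $(w_\beta)$. We show that
$\mathcal U\cap M$ covers $G_X^\w$. Put $\delta=M\cap\w_1$, fix
$\beta\in X\setminus\delta$, and let $w^*=w_\beta|X$.

Let $y\in G_X^\w$. By the boundedness just noted, each $y_i$ agrees on
$X\cap\delta$ with a point $y'_i\in x_i+n_iw^*+K_{N_i}$, for some
$x_i\in\grp(\LL_X)\cap M$, $n_i\in\ZZ$, and $N_i\in\w$. The compact set
$\prod_{i<\w}(x_i+n_iw^*+K_{N_i})\subset G_X^\w$ is covered by finitely
many members of $\mathcal U$. For some $l$, these depend only on the first
$l$ factors. For each finite $\mathcal F\subset\mathcal U$ whose members
depend only on the first $l$ factors, put
$$V(\mathcal F)=\Big\{w\in\LL_X:
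\prod_{i<l}(x_i+n_iw+K_{N_i})\times Z_X^{\w\setminus l}
\subset\bigcup\mathcal F\Big\}.$$
By compactness these sets are open in $\LL_X$, and one of them contains
$w^*$. The map $\mathcal F\mapsto V(\mathcal F)$ belongs to $M$, and
$\LL_X$ is hereditarily Lindel\"of. Hence $w^*\in V(\mathcal F)$ for some
$\mathcal F\in M$. So $y'=(y'_i)_{i<\w}$ lies in some
$O\in\mathcal U\cap M$. The set $O$ depends only on coordinates below
$\delta$, and therefore $y\in O$.

$(b)$ Let $\Omega=\emptyset$. For $t\in Z$ put
$g(t)=(g_\alpha(t(\alpha)))_{\alpha\in X}$, with $g_\alpha$ from
Lemma~\ref{embed}. Let $H$ be the subgroup of $(\TT^2)^X$ generated by the
points $g(t)$, where $t$ is a label. These points have countable supports,
so $H$ can be identified with a subgroup of $\Sigma_{\w_1}$. Each $w_\beta$
is a label and each $g_\alpha$ is an embedding, so $H$ contains a copy of
$\LL_X$.

Let $(y^\xi)$ be a sequence in $H$. Passing to a subsequence, we may assume
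that $y^\xi=\sum_{j<l}n_jg(t^\xi_j)$, with fixed integers $n_j$ and a tidy
sequence of labels. Fix $\nu$ and $\xi$ as in
Proposition~\ref{tidy}$(b)$, with $\nu\ge\delta_j$ for all $j\notin U$.
Each $t\in Z$ yields a cluster point which agrees with $y^\xi$ below $\nu$
and equals $\sum_{j\in U}n_jg_\alpha(t(\alpha)+c_j(\alpha))$ at each
$\alpha\in X\setminus\nu$. By Lemma~\ref{embed}, the point that agrees with
$y^\xi$ below $\nu$ and vanishes elsewhere is a cluster point as well. It
belongs to $H$, because a label remains a label when its values on
$[\nu,\w_1)$ are replaced by $0$. Thus $H$ is Lindel\"of. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{Ar} A.V.~Arhangel'ski\u\i, \emph{Relations among the invariants of
topological groups and their subspaces}, Russian Math. Surveys \textbf{35}
(1980), no.~3, 1--23.

\bibitem{AT} A.V.~Arhangel'ski\u\i, M.~Tkachenko, \emph{Topological Groups
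and Related Structures}, Atlantis Press, 2008.

\bibitem{Ba} D.P.~Baturov, \emph{Normality in dense subspaces of products},
Topology Appl. \textbf{36} (1990), 111--116.

\bibitem{Fu} L.~Fuchs, \emph{Infinite Abelian Groups}, Vol.~I, Academic
Press, 1970.

\bibitem{Ku} K.~Kunen, \emph{Strong $S$ and $L$ spaces under MA}, in:
Set-Theoretic Topology, Academic Press, 1977, 265--268.

\bibitem{Mo} J.T.~Moore, \emph{A solution to the $L$ space problem},
J.~Amer. Math. Soc. \textbf{19} (2006), 717--736.

\bibitem{Pe} Y.~Peng, \emph{An $L$ space with non-Lindel\"of square},
Topology Proc. \textbf{46} (2015), 233--242.

\bibitem{PW} Y.~Peng, L.~Wu, \emph{A Lindel\"of topological group with
non-normal square}, Adv. Math. \textbf{325} (2018), 215--242.

\bibitem{PW2} Y.~Peng, L.~Wu, \emph{$L$ vector spaces and $L$ fields},
arXiv:2208.07551.

\bibitem{Pr} T.C.~Przymusi\'nski, \emph{Normality and paracompactness in
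finite and countable Cartesian products}, Fund. Math. \textbf{105} (1980),
87--104.

\bibitem{RZ} D.~Repov\v{s}, L.~Zdomskyy, \emph{A new Lindel\"of topological
group}, arXiv:1002.4508.

\bibitem{To} S.~Todor\v{c}evi\'c, \emph{Partition Problems in Topology},
Contemp. Math. \textbf{84}, Amer. Math. Soc., 1989.

\end{thebibliography}

\end{document}
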